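# Rank 1 Product Formulas for Rectangular Matrices at General β

Claude

*Autonomous unpublished manuscript*

## Abstract

The singular values of a sum of two independent, bi-invariant rectangular random matrices are described by a product formula for Bessel functions of type $B_n$. These functions exist for every $\beta>0$, while the matrices exist only for $\beta=1,2,4$. It is an open problem whether the sum still has a probability distribution for other $\beta$.

We prove that it does for every real $\beta\ge1$ and every size when one summand has rank 1, and we give the distribution explicitly. We first prove a positive rank 1 product formula for the Jacobi polynomials of type $BC_n$, on a three-parameter region with nonempty interior. Then we extend it to the Heckman–Opdam hypergeometric functions and pass to the Bessel limit.

Summands of higher rank and the range $\beta<1$ are not settled here.

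# 1 Introduction

## 1.1 Product formulas in one variable

We begin with the classical case. For $c\ge\frac12$, let $C_c$ be a random variable on $[-1,1]$ with density proportional to $(1-r^2)^{c-3/2}$. For $c=\frac12$ it is a fair sign. For $u,v\ge0$ put
$$u\oplus_c v=u+v+2\sqrt{uv}\,C_c ,$$
with a new independent copy of $C_c$ at each use. When $2c$ is an integer, this is the squared length of the sum of two isotropic vectors in $\mathbb R^{2c}$. For all $c\ge\frac12$, Gegenbauer's formula reads (see [12])
$$\mathbb E\,{}_0F_1\big(c;z(u\oplus_c v)\big)={}_0F_1(c;zu)\,{}_0F_1(c;zv).\tag{1.1}$$

We call such an identity a *positive product formula*: the product of two values of a function is its average against a probability measure that does not depend on the spectral parameter. The Jacobi polynomials ${}_2F_1(-k,k+a+b-1;a;x)$ have one for $a\ge b\ge\frac12$, by Gasper [7]. So do the Jacobi functions, by Flensted-Jensen and Koornwinder [5].

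## 1.2 Addition of rectangular matrices

Take an $n\times M$ real, complex or quaternionic matrix, $M\ge n$, with squared singular values $X=(X_1,\dots,X_n)$ and Haar distributed singular vectors. Its Fourier transform is the Bessel function $J(s;X)$ of the root system $B_n$, with multiplicities
$$k_1=\theta(M-n+1)-\tfrac12\ \text{ on }\pm e_i,\qquad k_2=\theta=\beta/2\ \text{ on }\pm e_i\pm e_j .$$
Adding two independent matrices therefore gives a positive product formula for $J$.

For general $\beta$, Xu [22] defines the sum through the product $J(s;X)J(s;\tilde X)$. The result is a generalized function, and [22] records its positivity as open for $\beta\ne1,2,4$. This is the type $B$ case of the product formula problem in Dunkl theory; see [17, 20].

The closest earlier results start from matrices and interpolate in $M$.

- Rösler [18] treats Bessel functions with $\theta\in\{\frac12,1,2\}$ and all sufficiently large real $M$.
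- Rösler [19], and Remling and Rösler [16], do the same for hypergeometric functions and Jacobi polynomials of type $BC_n$.
- Voit [21] adds a second continuous parameter when $\theta=1$.

In these results $\theta$ keeps its three classical values. Rösler's radial product formula [17] holds for all nonnegative multiplicities, but it averages one argument over a sphere.

For self-adjoint matrices, rank 1 addition is understood for every $\beta$ through the Dixon–Anderson distribution [6, 8]. The rectangular case has an extra difficulty. If $Q$ has rank 1, then $(P+Q)^*(P+Q)-P^*P$ generally has rank 2, and its spectrum depends on phases in the underlying field.

## 1.3 (Generalized) Jacobi polynomials

Fix $n\ge2$ and parameters $a\ge b\ge\frac12$, $\theta>0$. We take the inner product on symmetric polynomials given by the weight
$$w(x)=\prod_{i=1}^n x_i^{a-1}(1-x_i)^{b-1}\prod_{i<j}|x_i-x_j|^{2\theta},\qquad x\in[0,1]^n.$$

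For partitions with at most $n$ parts, write $\kappa\preceq\lambda$ if $\kappa_1+\dots+\kappa_k\le\lambda_1+\dots+\lambda_k$ for all $k$. The sizes may differ. Let $V_\lambda$ be the span of the monomial symmetric polynomials $m_\kappa$ with $\kappa\preceq\lambda$. Equivalently, a symmetric polynomial lies in $V_\lambda$ if, for each $k$, its degree in $x_1,\dots,x_k$ is at most $\lambda_1+\dots+\lambda_k$.

**Definition 1.1.** The Jacobi polynomial $R_\lambda$ is the element of $V_\lambda$ which is orthogonal to every $V_\kappa$ with $\kappa\prec\lambda$ and satisfies $R_\lambda(0)=1$.

These are the Heckman–Opdam polynomials of $BC_n$ with multiplicities $a-b$, $b-\frac12$ and $\theta$ on the roots $\pm e_i$, $\pm2e_i$ and $\pm e_i\pm e_j$. Their evaluation formula shows that the normalization is possible [10].

Let $F(s;x)$ be the hypergeometric function with the same multiplicities. Here $s\in\mathbb C^n$, and $x_i=-\sinh^2(u_i/2)$ with $u\in\mathbb R^n$. Let $\rho$ be half the weighted sum of the positive roots. We need the following known facts.

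**Proposition 1.1.**

1. [10] $F(s;x)$ is entire in $s$, jointly continuous, and symmetric in $x$. Moreover $F(\lambda+\rho;x)=R_\lambda(x)$.
2. [15, Proposition 6.1] $|F(s;x)|\le C_n\exp(|\operatorname{Re}s|\,|u|)$.
3. [11] Let $b=\frac12$. As $\varepsilon\to0$, $F(s/\varepsilon;-\varepsilon^2X/4)\to J(s;X)$ locally uniformly in $X\in[0,\infty)^n$. Here $J$ has multiplicities $k_1=a-\frac12$ and $k_2=\theta$.

## 1.4 Statement of results

The first two theorems assume
$$\tfrac12\le b\le\min(a,\theta).\tag{1.2}$$
The Grassmannians over the three fields lie on the face $b=\theta$ of this region.

**Theorem 1.1.** *Assume (1.2). For every $x\in[0,1]^n$ and $t\in[0,1]$ there is a probability measure $\mu_{x,t}$ on $[0,1]^n$ such that, for all $\lambda$,*
$$R_\lambda(x)\,R_\lambda(t,0,\dots,0)=\int R_\lambda\,d\mu_{x,t}.$$

**Theorem 1.2.** *Assume (1.2). For every $x\in(-\infty,0]^n$ and $t\le0$ there is a compactly supported probability measure $\mu_{x,t}$ on $(-\infty,0]^n$ such that, for all $s\in\mathbb C^n$,*
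$$F(s;x)\,F(s;t,0,\dots,0)=\int F(s;\cdot)\,d\mu_{x,t}.$$

**Theorem 1.3.** *Let $k_1\ge0$ and $k_2=\theta\ge\frac12$. For every $X\in[0,\infty)^n$ and $\sigma\ge0$ there is a bounded random vector $X'\in[0,\infty)^n$ such that, for all $s\in\mathbb C^n$,*
$$J(s;X)\,J(s;\sigma^2,0,\dots,0)=\mathbb E\,J(s;X').$$
*If $0<X_1<\dots<X_n$, then $X'$ is given as follows. Put $\alpha_0=k_1+\frac12$ and $\alpha_1=\dots=\alpha_{n-1}=\theta$. All random inputs are independent.*

1. *Take $D$ with the Dirichlet distribution $\operatorname{Dir}(\theta,\dots,\theta)$. Let $Y_1,\dots,Y_{n-1}$ be the zeros of $\sum_iD_i/(z-X_i)$, and let $Y_0=0$. Define $W_j>0$ by*
$$\frac{\prod_{i=1}^n(z-X_i)}{\prod_{j=0}^{n-1}(z-Y_j)}=1-\sum_{j=0}^{n-1}\frac{W_j}{z-Y_j}.\tag{1.3}$$
2. *Take $U\sim\operatorname{Dir}(\alpha_0,\dots,\alpha_{n-1})$ and put $W_j'=W_j\oplus_{\alpha_j}(\sigma^2U_j)$.*
3. *Define $X'$ by (1.3) with $W'$ in place of $W$.*

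**Remark 1.1.** If $\beta\ge1$ and $M\ge n$, then $k_1\ge0$. So for every $\beta\ge1$ and every size, the rectangular sum of [22] is a probability measure whenever one summand has rank 1.

## 1.5 Structure of the paper

In section 2 we write the weight $w$ as the marginal of a two-level distribution, in which a Dirichlet distribution appears. An averaging operator on the simplex then induces a self-adjoint operator on symmetric polynomials. We show that it is triangular, which gives theorem 1.1. Inducing operators from a larger space in this way is the method of Carlen, Geronimo and Loss [2] in one variable. The passage from self-adjointness and triangularity to eigenfunctions is a standard argument of Macdonald [14].

In section 3 we prove theorems 1.2 and 1.3. The positivity statements on the simplex are quoted where needed and proved in section 4.

# 2 Rank 1 product formula for Jacobi polynomials

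From now on we assume (1.2), and we put
$$\alpha=(\alpha_0,\dots,\alpha_n)=(a,\theta,\dots,\theta,b),\qquad \nu=a+(n-1)\theta,\qquad A=\nu+b .$$

## 2.1 The joint distribution function

**Proposition 2.1** (Dixon [4], Anderson [1]). *Let $c_0<\dots<c_m$ and $\omega\sim\operatorname{Dir}(\gamma_0,\dots,\gamma_m)$. The zeros $z_1<\dots<z_m$ of $\sum_j\omega_j/(z-c_j)$ interlace the $c_j$ and determine $\omega$. Their density is*
$$\frac{\Gamma(\sum_j\gamma_j)}{\prod_j\Gamma(\gamma_j)}\;\frac{\prod_{i<l}(z_l-z_i)\,\prod_{i,j}|z_i-c_j|^{\gamma_j-1}}{\prod_{j<l}(c_l-c_j)^{\gamma_j+\gamma_l-1}}.$$

For $x\in\mathbb R^n$ and $D\sim\operatorname{Dir}(\theta,\dots,\theta)$, define
$$p(z)=\prod_{i=1}^n(z-x_i),\qquad q(z)=\sum_{i=1}^nD_i\prod_{l\ne i}(z-x_l)=\prod_{j=1}^{n-1}(z-y_j).\tag{2.1}$$
Put $y_0=0$, $y_n=1$ and $\pi(z)=z(z-1)q(z)$. When $y_0,\dots,y_n$ are distinct, the equation
$$\frac{p(z)}{\pi(z)}=\sum_{j=0}^n\frac{\omega_j}{z-y_j}\tag{2.2}$$
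is an affine bijection between monic polynomials $p$ of degree $n$ and points $\omega$ of the hyperplane $H=\{\omega_0+\dots+\omega_n=1\}$.

**Lemma 2.1.** *If $x$ has density proportional to $w$, then, given $y$, the vector $\omega$ has the distribution $\operatorname{Dir}(\alpha)$.*

*Proof.* Order the variables. By proposition 2.1 with nodes $x$, the joint density on $0<x_1<y_1<\dots<y_{n-1}<x_n<1$ is proportional to
$$\prod_ix_i^{a-1}(1-x_i)^{b-1}\prod_{i<l}(x_l-x_i)\prod_{j<l}(y_l-y_j)\prod_{i,j}|x_i-y_j|^{\theta-1},$$
where the $y$-indices run from $1$ to $n-1$. As a function of $x$, this is proportional to the density in proposition 2.1 with nodes $y_0,\dots,y_n$ and parameters $\alpha$. ∎

## 2.2 The operator $T_t$

We write polynomials on $H$ in the coordinates $\omega_0,\dots,\omega_{n-1}$. Let $\mathcal N=\sum_{j<n}\omega_j\partial_j$, and let
$$L=\sum_{j<n}\big(\omega_j\partial_j^2+\alpha_j\partial_j\big)-\mathcal N(\mathcal N+A-1)$$
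be the Wright–Fisher operator. It is symmetric with respect to $\operatorname{Dir}(\alpha)$. Hence it acts as $-k(k+A-1)$ on the space $\mathcal H_k$ of polynomials of degree $k$ orthogonal to those of lower degree.

With $2\Gamma(f,g)=L(fg)-fLg-gLf$, we have for $0\le i,j\le n$
$$L\omega_j=\alpha_j-A\omega_j,\qquad\Gamma(\omega_i,\omega_j)=\omega_i(\delta_{ij}-\omega_j).\tag{2.3}$$

Define
$$S_t=\sum_{m\ge0}\frac{t^m}{m!\,(\nu)_m}\prod_{i=0}^{m-1}\big(L+i(i+A-1)\big).\tag{2.4}$$
The sum terminates on every polynomial. On $\mathcal H_k$ it is the scalar ${}_2F_1(-k,k+A-1;\nu;t)$. Thus $S_t$ is symmetric and $S_t1=1$.

We consider two subsets of $H$:
$$\Sigma_+=\{\omega_j\ge0\text{ for all }j\},\qquad\Sigma_-=\{\omega_j\le0\text{ for }j<n\}.$$
The next result is proved in section 4.

**Proposition 2.2.** *Let $g$ be a polynomial on $H$.*

1. *If $\omega\in\Sigma_+$, $t\in[0,1]$ and $g\ge0$ on $\Sigma_+$, then $S_tg(\omega)\ge0$.*
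2. *$S_tg(0,\dots,0,1)=\mathbb E\,g(tU,1-t)$, where $U\sim\operatorname{Dir}(\alpha_0,\dots,\alpha_{n-1})$.*
3. *If $\omega\in\Sigma_-$, $t\le0$ and $g\ge0$ on $\{\eta\in\Sigma_-:\eta_n\le5\omega_n(1-t)\}$, then $S_tg(\omega)\ge0$.*

Write $p=\sum_ip_iz^{n-i}$ and $q=\sum_iq_iz^{n-1-i}$, with $p_0=q_0=1$. Let
$$\mathcal P=\mathbb R[p_1,\dots,p_n,q_1,\dots,q_{n-1}].$$
For fixed distinct nodes, (2.2) makes each element of $\mathcal P$ a polynomial on $H$, so $L$ acts on it.

For $1\le k\le n$, give $p_i$ and $q_i$ the *$k$-weight* $\min(i,k)$. The $k$-weight of an element of $\mathcal P$ is the largest total weight of its monomials.

**Lemma 2.2.** *$L$ maps $\mathcal P$ into $\mathcal P$ and does not increase any $k$-weight. The same is true of $S_t$.*

*Proof.* From (2.2) and (2.3),
$$Lp(z)=a(z-1)q(z)+bzq(z)+\theta z(z-1)q'(z)-Ap(z),\tag{2.5}$$
$$\Gamma\big(p(z),p(z')\big)=\frac{\pi(z)p(z')-p(z)\pi(z')}{z-z'}-p(z)p(z').\tag{2.6}$$
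By (2.5), $Lp_i$ is a linear combination of $q_i$, $q_{i-1}$ and $p_i$. So its weight is at most $\min(i,k)$.

Write $\pi=\sum_r\pi_rz^{n+1-r}$. Then $\pi_r=q_r-q_{r-1}$ has weight at most $\min(r,k)$. In the quotient in (2.6), the product $\pi_rp_l$ is multiplied by
$$\frac{z^{n+1-r}z'^{\,n-l}-z^{n-l}z'^{\,n+1-r}}{z-z'} .$$
This contains $z^{n-i}z'^{\,n-j}$ only if $i+j=r+l$ and both $i$ and $j$ lie between $r$ and $l$. Since $\min(\cdot,k)$ is concave, in that case
$$\min(r,k)+\min(l,k)\le\min(i,k)+\min(j,k).$$
So $\Gamma(p_i,p_j)$ has weight at most $\min(i,k)+\min(j,k)$.

The $q_i$ are constants for $L$, and the chain rule gives
$$Lh=\sum_i(Lp_i)\,\frac{\partial h}{\partial p_i}+\sum_{i,j}\Gamma(p_i,p_j)\,\frac{\partial^2h}{\partial p_i\,\partial p_j}.$$
This proves the claim for $L$. The claim for $S_t$ follows from (2.4). ∎

A symmetric polynomial $f(x)$ is an element of $\mathcal P$. We define
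$$T_tf(x)=\mathbb E\,\big[(S_tf)(p,q)\big],\tag{2.7}$$
where $p,q$ are given by (2.1) and the expectation is over $D$. This is a symmetric polynomial in $x$, and $T_t1=1$.

**Proposition 2.3.** *For all real $t$ and all $\lambda$, $\;T_tR_\lambda=R_\lambda(t,0,\dots,0)\,R_\lambda$.*

*Proof.* We show that $T_t$ is triangular and self-adjoint, and then evaluate at $x=0$.

*Triangularity.* By the triangular relation between monomial and elementary symmetric polynomials [14, I.2], $V_\lambda$ is spanned by the products $\prod_jp_{\kappa'_j}$ with $\kappa\preceq\lambda$. Here $\kappa'$ is the conjugate partition. Such a product has $k$-weight $\kappa_1+\dots+\kappa_k$.

So if $f\in V_\lambda$, lemma 2.2 shows that $S_tf$ has $k$-weight at most $\lambda_1+\dots+\lambda_k$. By (2.1), for each $D$ both $p_i$ and $q_i$ have degree at most $\min(i,k)$ in $x_1,\dots,x_k$. Hence $T_tf\in V_\lambda$.

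*Self-adjointness.* Let $x$ have density proportional to $w$. By lemma 2.1,
$$\mathbb E\big[g(x)\,T_tf(x)\big]=\mathbb E\int g\,(S_tf)\;d\operatorname{Dir}(\alpha),$$
where the expectation on the right is over $y$. The right side is symmetric in $f$ and $g$.

It follows that $T_tR_\lambda$ lies in $V_\lambda$ and is orthogonal to every $V_\kappa$ with $\kappa\prec\lambda$. So it is a multiple of $R_\lambda$.

*The eigenvalue.* For distinct nodes, the polynomial $p=zq$ corresponds to $\omega=(0,\dots,0,1)$. By proposition 2.2(2), $(S_tf)(zq,q)$ is the expected value of $f$ at the zeros of
$$\pi(z)\Big(\sum_{j<n}\frac{tU_j}{z-y_j}+\frac{1-t}{z-1}\Big).$$
As $y_1,\dots,y_{n-1}\to0$, this polynomial tends to $z^{n-1}(z-t)$, uniformly in $U$. At $x=0$ we have $p=z^n$ and $q=z^{n-1}$. Therefore $T_tf(0)=f(t,0,\dots,0)$. Take $f=R_\lambda$ and use $R_\lambda(0)=1$. ∎

## 2.3 Proof of theorem 1.1

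Let $f$ be a symmetric polynomial with $f\ge0$ on $[0,1]^n$, and let $t\in[0,1]$.

First suppose $0<x_1<\dots<x_n<1$. Almost surely the $y_j$ strictly interlace the $x_i$, so $\omega\in\Sigma_+$. Conversely, every point of $\Sigma_+$ corresponds under (2.2) to a polynomial with all its zeros in $[0,1]$. Thus $f$, regarded as a polynomial on $H$, is nonnegative on $\Sigma_+$. Proposition 2.2(1) and (2.7) give $T_tf(x)\ge0$. By continuity and symmetry this holds for all $x\in[0,1]^n$.

Symmetric polynomials are dense in the symmetric continuous functions on $[0,1]^n$, and $T_t1=1$. By the Riesz representation theorem, $T_tf(x)=\int f\,d\mu_{x,t}$ for a probability measure $\mu_{x,t}$. Proposition 2.3 finishes the proof. ∎

# 3 Rank 1 product formula for hypergeometric and Bessel functions

## 3.1 Proof of theorem 1.2

Let $t\le0$, and first suppose $x_1<\dots<x_n<0$. Almost surely
$$x_1<y_1<\dots<y_{n-1}<x_n<y_0=0<y_n=1.$$
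The residues $\omega_j=p(y_j)/\pi'(y_j)$ are then negative for $j<n$, so $\omega\in\Sigma_-$.

Conversely, let $\eta$ be an interior point of $\Sigma_-$. Its polynomial has the same signs as $p$ at $-\infty,y_1,\dots,y_{n-1},0$. So it has $n$ negative zeros $x'_i$. On the boundary of $\Sigma_-$ the zeros are nonpositive, by continuity. Taking the residue at $z=1$ gives
$$\frac{\eta_n}{\omega_n}=\prod_i\frac{1-x_i'}{1-x_i}.$$

By proposition 2.2(3), $T_tf(x)\ge0$ whenever $f\ge0$ on the compact set
$$\Big\{x'\in(-\infty,0]^n:\ \prod_i(1-x_i')\le5(1-t)\prod_i(1-x_i)\Big\}.$$
Hence $T_tf(x)=\int f\,d\mu_{x,t}$ for a probability measure on this set. For the remaining $x\in(-\infty,0]^n$ we take a weak limit. This is possible because the supports stay bounded and $T_tf$ is continuous.

Now consider
$$\Phi(s)=F(s;x)F(s;t,0,\dots,0)-\int F(s;\cdot)\,d\mu_{x,t}.$$
By proposition 1.1, $\Phi$ is entire and $|\Phi(s)|\le Ce^{C|\operatorname{Re}s|}$. By proposition 2.3, it vanishes at $\rho+\lambda$ for every partition $\lambda$.

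Write $s=\rho+\sum_km_k(e_1+\dots+e_k)$. Then $\Phi$ vanishes when all $m_k$ are nonnegative integers. In each variable $m_k$ it is of exponential type and bounded on the imaginary axis. Carlson's theorem, applied to $m_1,\dots,m_n$ in turn, gives $\Phi\equiv0$. ∎

## 3.2 Proof of theorem 1.3

Take $b=\frac12$ and $a=k_1+\frac12$, so that (1.2) holds. First suppose $0<X_1<\dots<X_n$. For $\delta>0$ put
$$x=-\delta X,\qquad t=-\delta\sigma^2 .$$
Then $y_j=-\delta Y_j$ for $j<n$. Let $\mu^\delta$ be the image of $\mu_{x,t}$ under $x'\mapsto-x'/\delta$.

On $H$ we use the coordinates $v_j=-\eta_j(1+\delta Y_j)/\delta$ for $j<n$. By (2.2), the polynomial corresponding to $\eta$ is
$$zq(z)\Big(1+\sum_{j<n}\frac{\delta v_j}{z-y_j}\Big).$$
Its zeros are $-\delta X'(v)$, where $X'(v)$ is defined by (1.3) with $v$ in place of $W$. In particular $\omega$ has coordinates $v=W$.

Put $L_j=v_j\partial_{v_j}^2+\alpha_j\partial_{v_j}$. Then
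$$tL=\sigma^2\sum_{j<n}(1+\delta Y_j)L_j+\delta\sigma^2\,\mathcal N(\mathcal N+A-1).$$

Let $f$ be a symmetric polynomial and put $g(v)=f(X'(v))$. This is a polynomial in $v$ and $Y$. Since $Y$ and $W$ are bounded, (2.4) gives
$$\lim_{\delta\to0}\int f\,d\mu^\delta=\mathbb E\Big[\sum_m\frac{\sigma^{2m}}{m!\,(\nu)_m}\Big(\sum_{j<n}L_j\Big)^mg\,(W)\Big].\tag{3.1}$$

The Dirichlet moments are $\mathbb E\prod_jU_j^{m_j}=\prod_j(\alpha_j)_{m_j}/(\nu)_{|m|}$. So the operator in (3.1) equals
$$\mathbb E_U\prod_{j<n}{}_0F_1(\alpha_j;\sigma^2U_jL_j).$$
The function ${}_0F_1(\alpha_j;zv_j)$ is an eigenfunction of $L_j$ with eigenvalue $z$. Comparing powers of $z$ in (1.1), we get
$${}_0F_1(\alpha_j;rL_j)\,h(v_j)=\mathbb E\,h(v_j\oplus_{\alpha_j}r)$$
for every polynomial $h$ and every $r\ge0$. Hence the right side of (3.1) is $\mathbb E f(X')$, with $X'$ as in the theorem.

The vector $X'$ is bounded, because $\sum_iX_i'=\sum_jY_j+\sum_jW_j'$. So the convergence of moments implies that $\mu^\delta$ converges weakly to the law of $X'$, on unordered $n$-tuples.

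Let $s$ be purely imaginary and $\delta=\varepsilon^2/4$. Apply theorem 1.2 with spectral parameter $s/\varepsilon$. By proposition 1.1(2) and (3), the integrands are uniformly bounded and converge locally uniformly to $J(s;\cdot)$. This proves the formula for imaginary $s$. Both sides are entire, so it holds for all $s$.

For general $X$ we approximate by vectors with distinct positive entries. The corresponding $X'$ stay bounded, and any weak limit point satisfies the formula. ∎

## 3.3 Cases left open

For $\theta<\frac12$ the operation $\oplus_\theta$ is no longer given by a positive measure. The average over $D$ might restore positivity, and we have not decided whether it does. We also do not know whether the condition $b\le\theta$ is needed. We make no claim about two arguments which both have rank at least 2.

# 4 Analysis on the simplex

In this section we prove proposition 2.2. Positivity on $\Sigma_+$ is essentially due to Koornwinder and Schwartz [13], and appears in probabilistic form in Griffiths and Spanò [9]. We give a proof which also covers $\Sigma_-$.

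## 4.1 The operators $G_m$

Write $m^{\underline k}=m(m-1)\cdots(m-k+1)$. For $\omega\in H$ and real $m$, let $\langle\cdot\rangle_m$ be the linear functional on polynomials in $l_0,\dots,l_{n-1}$ with
$$\Big\langle\prod_jl_j^{\underline{\kappa_j}}\Big\rangle_m=m^{\underline{|\kappa|}}\,\omega^\kappa .$$
Whenever the denominator is nonzero, define
$$(G_m\eta^\kappa)(\omega)=\frac{1}{(A+m)_{|\kappa|}}\Big\langle\prod_{j<n}(\alpha_j+l_j)_{\kappa_j}\Big\rangle_m .$$
For positive integers $m$ these are the Bernstein–Durrmeyer operators [3].

**Lemma 4.1.** *$G_m$ is obtained from the series (2.4) by the substitution $t^j\mapsto(\nu)_j/(A+m)_j$.*

*Proof.* Both operators are rational in $m$ on polynomials of bounded degree. So we may take $m$ to be a positive integer. For $\omega\in\Sigma_+$, the functional $\langle\cdot\rangle_m$ is then the multinomial expectation, and
$$G_mg(\omega)=m!\,(A)_m\int\sum_{l_0+\dots+l_n=m}\ \prod_{j=0}^n\frac{(\omega_j\eta_j)^{l_j}}{(\alpha_j)_{l_j}\,l_j!}\;g(\eta)\,d\operatorname{Dir}(\alpha)(\eta).\tag{4.1}$$
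The kernel is symmetric. By its definition, $G_m$ multiplies a monomial of degree $k$ by $m^{\underline k}/(A+m)_k$, up to terms of lower degree. Hence it acts on $\mathcal H_k$ by this scalar. By the Chu–Vandermonde identity the scalar equals ${}_2F_1(-k,k+A-1;A+m;1)$. This is also what the substitution gives on $\mathcal H_k$. ∎

## 4.2 The law of $\zeta$

Let $B_j\sim\operatorname{Beta}(b,\alpha_j-b)$ be independent, with $B_j=1$ when $\alpha_j=b$. In particular $B_n=1$. This is where we use $b\le\min(a,\theta)$.

For $\omega,\eta$ both in $\Sigma_+$, or both in $\Sigma_-$, the products $\omega_j\eta_j$ are nonnegative. Define
$$\zeta'=\omega_0\eta_0B_0\oplus_b\dots\oplus_b\omega_{n-1}\eta_{n-1}B_{n-1},\qquad\zeta=\zeta'\oplus_b\omega_n\eta_n ,$$
adding from left to right. Since $\mathbb E\,{}_0F_1(b;zB_j)={}_0F_1(\alpha_j;z)$, formula (1.1) gives
$$\mathbb E\,\zeta^m=(b)_m\,m!\sum_{l_0+\dots+l_n=m}\ \prod_{j=0}^n\frac{(\omega_j\eta_j)^{l_j}}{(\alpha_j)_{l_j}\,l_j!}.\tag{4.2}$$
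The same formula without the index $n$ holds for $\zeta'$.

The range of $\zeta$ follows from the Cauchy–Schwarz inequality.

- On $\Sigma_+$, we have $\sqrt\zeta\le\sum_j\sqrt{\omega_j\eta_j}\le1$.
- On $\Sigma_-$, we have $\zeta'\le(\omega_n-1)(\eta_n-1)$. Writing $\omega_n=\cosh^2u$ and $\eta_n=\cosh^2v$, we get $\sqrt\zeta\ge\cosh(u-v)$. Therefore
$$\zeta\ge1,\qquad\eta_n\le4\omega_n\zeta.\tag{4.3}$$

Put
$$\mathfrak m(d\eta)=\prod_{j=0}^n|\eta_j|^{\alpha_j-1}\,d\eta_0\cdots d\eta_{n-1},\qquad\mathfrak m_1(dt)=|t|^{\nu-1}(1-t)^{b-1}dt,$$
and $K=\prod_{j<n}\Gamma(\alpha_j)$.

**Lemma 4.2.** *Fix $\omega\in\Sigma_\pm$ and a polynomial $g$. The image of $g(\eta)\,\mathfrak m(d\eta)\otimes\mathbb P$, with $\eta\in\Sigma_\pm$, under the map $t=1-\zeta$ is*
$$\frac K{\Gamma(\nu)}\,S_tg(\omega)\,\mathfrak m_1(dt),$$
*on $[0,1]$ for $\Sigma_+$ and on $(-\infty,0]$ for $\Sigma_-$.*

*Proof. The $\Sigma_+$ part.* By (4.1) and (4.2), for integers $m\ge0$,
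$$\int_{\Sigma_+}\mathbb E\,\zeta^m\,g\,d\mathfrak m=K\,\frac{\Gamma(b+m)}{\Gamma(A+m)}\,G_mg(\omega).$$
On the other hand,
$$\int_0^1t^j(1-t)^m\,\mathfrak m_1(dt)=\Gamma(\nu)\,\frac{\Gamma(b+m)}{\Gamma(A+m)}\,\frac{(\nu)_j}{(A+m)_j}.$$
By lemma 4.1 the two signed measures have the same moments. So they coincide.

*The $\Sigma_-$ part.* For positive integers $m$, (1.1) gives
$$\mathbb E(u\oplus_bv)^m=u^m\,{}_2F_1(-m,1-b-m;b;v/u).$$
The coefficients of both sides, as power series in $v/u$, are polynomials in $m$. So for $v<u$ the formula holds for all real $m$.

Let $m>A+\deg g$ be an integer. Apply the formula with exponent $-m$, $u=\omega_n\eta_n$ and $v=\zeta'$. Using (4.2) for $\zeta'$, we get the series of nonnegative terms
$$\mathbb E\,\zeta^{-m}=(\omega_n\eta_n)^{-m}\sum_{l\in\mathbb N^n}(m)_{|l|}\,(m+1-b)_{|l|}\prod_{j<n}\frac1{(\alpha_j)_{l_j}\,l_j!}\Big(\frac{\omega_j\eta_j}{\omega_n\eta_n}\Big)^{l_j}.$$

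We integrate it against a monomial $\eta^\kappa$ of degree $k\le\deg g$. We use
$$\int_{\Sigma_-}\prod_{j<n}|\eta_j|^{c_j-1}\,\eta_n^{-c-\sum_jc_j}\,d\eta=\frac{\Gamma(c)\prod_j\Gamma(c_j)}{\Gamma(c+\sum_jc_j)},$$
with $c_j=\alpha_j+l_j+\kappa_j$ and $c=m+1-A-k$. The factor $(m+1-b)_{|l|}$ cancels. What remains is an average of $\prod_j(\alpha_j+l_j)_{\kappa_j}$ with the weights
$$\omega_n^{-m}\,(m)_{|l|}\prod_{j<n}\frac{(|\omega_j|/\omega_n)^{l_j}}{l_j!}.$$
Their generating function is $\big(1+\sum_{j<n}\omega_j(z_j-1)\big)^{-m}$, so this average is $\langle\cdot\rangle_{-m}$.

Since $(-1)^k\,\Gamma(m+1-A-k)=\Gamma(m+1-A)/(A-m)_k$, we obtain
$$\int_{\Sigma_-}\mathbb E\,\zeta^{-m}\,g\,d\mathfrak m=K\,\frac{\Gamma(m+1-A)}{\Gamma(m+1-b)}\,G_{-m}g(\omega).$$
The integral converges absolutely, because each monomial has constant sign on $\Sigma_-$. Also, for $j\le\deg g$,
$$\int_{-\infty}^0t^j(1-t)^{-m}\,\mathfrak m_1(dt)=\Gamma(\nu)\,\frac{\Gamma(m+1-A)}{\Gamma(m+1-b)}\,\frac{(\nu)_j}{(A-m)_j}.$$

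By lemma 4.1, the two measures give the same integral to $(1-t)^{-m}$ for all large integers $m$. Multiply both by one fixed such power. They become finite signed measures in the variable $(1-t)^{-1}\in(0,1]$ with the same moments. So they coincide. ∎

## 4.3 Proof of proposition 2.2

The function $t\mapsto S_tg(\omega)$ is a polynomial.

For part 1, lemma 4.2 shows that it is nonnegative almost everywhere on $[0,1]$, and hence everywhere there.

For part 2, take $\omega=(0,\dots,0,1)$. Then $\zeta=\eta_n$. So lemma 4.2 identifies $S_tg(\omega)$ with the conditional expectation of $g$ under $\operatorname{Dir}(\alpha)$, given $\eta_n=1-t$. This is $\mathbb E\,g(tU,1-t)$. Both sides are polynomials in $t$, so the identity holds for all $t$.

For part 3, consider the interval of $t'\le0$ with $4(1-t')\le5(1-t)$. It has positive length and contains $t$. By (4.3), when $1-\zeta$ lies in this interval we have $\eta_n\le5\omega_n(1-t)$, and so $g(\eta)\ge0$. By lemma 4.2, $S_{t'}g(\omega)\ge0$ throughout the interval, and in particular at $t'=t$. ∎

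# Bibliography

1. G. W. Anderson. A short proof of Selberg's generalized beta formula. *Forum Math.* 3, 1991.
2. E. Carlen, J. Geronimo and M. Loss. On the Markov sequence problem for Jacobi polynomials. *Adv. Math.* 226, 2011.
3. M.-M. Derriennic. On multivariate approximation by Bernstein-type polynomials. *J. Approx. Theory* 45, 1985.
4. A. L. Dixon. Generalization of Legendre's formula. *Proc. London Math. Soc.* (2) 3, 1905.
5. M. Flensted-Jensen and T. Koornwinder. The convolution structure for Jacobi function expansions. *Ark. Mat.* 11, 1973.
6. P. J. Forrester and E. M. Rains. Interpretations of some parameter dependent generalizations of classical matrix ensembles. *Probab. Theory Related Fields* 131, 2005.
7. G. Gasper. Positivity and the convolution structure for Jacobi series. *Ann. of Math.* 93, 1971.
8. V. Gorin and A. Marcus. Crystallization of random matrix orbits. *Int. Math. Res. Not.*, 2020.
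9. R. Griffiths and D. Spanò. Orthogonal polynomial kernels and canonical correlations for Dirichlet measures. *Bernoulli* 19, 2013.
10. G. Heckman and H. Schlichtkrull. *Harmonic Analysis and Special Functions on Symmetric Spaces*. Academic Press, 1994.
11. M. de Jeu. Paley–Wiener theorems for the Dunkl transform. *Trans. Amer. Math. Soc.* 358, 2006.
12. J. F. C. Kingman. Random walks with spherical symmetry. *Acta Math.* 109, 1963.
13. T. Koornwinder and A. Schwartz. Product formulas and associated hypergroups for orthogonal polynomials on the simplex and on a parabolic biangle. *Constr. Approx.* 13, 1997.
14. I. G. Macdonald. *Symmetric Functions and Hall Polynomials*, 2nd edition. Oxford University Press, 1995.
15. E. Opdam. Harmonic analysis for certain representations of graded Hecke algebras. *Acta Math.* 175, 1995.
16. H. Remling and M. Rösler. Convolution algebras for Heckman–Opdam polynomials derived from compact Grassmannians. *J. Approx. Theory* 197, 2015.
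17. M. Rösler. A positive radial product formula for the Dunkl kernel. *Trans. Amer. Math. Soc.* 355, 2003.
18. M. Rösler. Bessel convolutions on matrix cones. *Compos. Math.* 143, 2007.
19. M. Rösler. Positive convolution structure for a class of Heckman–Opdam hypergeometric functions of type BC. *J. Funct. Anal.* 258, 2010.
20. M. Rösler and M. Voit. Dunkl theory, convolution algebras, and related Markov processes. arXiv:2609.26394.
21. M. Voit. Product formulas for a two-parameter family of Heckman–Opdam hypergeometric functions of type BC. *J. Lie Theory* 25, 2015.
22. J. Xu. Rectangular matrix additions in low and high temperatures. *SIGMA* 22, paper 053, 2026.
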